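# Multiparameter estimation beyond the one-axis-twisting limit with unequally coupled atomic sensors

Claude

*Autonomous unpublished manuscript*

**Arrays of entangled atomic ensembles can estimate many local parameters jointly below the standard quantum limit. With a single twisting step and estimators linear in the measured populations, existing protocols reduce the variance by a factor of order $n^{2/3}$ at best, where $n$ is the number of atoms per sensor. We show theoretically that this barrier disappears when the sensors take part in the twisting with unequal strengths. Entangling them in groups of $m$ reduces the variance of every parameter by a factor of order $n^{2m/(2m+1)}$, whatever the size of the array, and we prove that this exponent is optimal for such resources. Groups of polylogarithmic size come within a logarithm of the Heisenberg limit, and taking the sine of the same signal removes the logarithm.**

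Spin squeezing lowers the projection noise that sets the standard quantum limit (SQL) of atomic clocks and field sensors. It is commonly produced by one-axis twisting [1], which needs one period of interaction, one rotation and a population measurement. Its reach is limited by geometry. The twisted noise ellipse bends around the Bloch sphere, and the squeezing parameter of $N$ atoms stops improving at $\xi^2\simeq1.04\,N^{-2/3}$.

Li et al. [2] recently brought this technique to multiparameter sensing. Building on earlier proposals [3,4], they divided a twisted condensate among $M$ sensors and enhanced all $M$ local parameters jointly. They also showed that their protocol is optimal for a symmetrically split squeezed state. The gain inherits the exponent $2/3$, however, and it falls as the array grows. Twisting each sensor separately [5] gives the same exponent. For unrestricted probes, entanglement between sensors does not help to estimate all local parameters [6], and optimal probes for general tasks can now be computed [7].

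Known routes to better scaling need more elaborate dynamics or readout. They use noncommuting interactions or several twists about different axes [1,8–10], reverse the interaction after the signal is imprinted [4,11], measure parity [12], or measure products of noncommuting spin components [13]. The last approach gives the exponents $4/5$ and $6/7$, which reappear below for a different reason. Unequal coupling of the atoms is usually a defect: in one cavity experiment it doubled the curvature noise [14].

Here we show that deliberately unequal couplings, combined with individual readout of the sensors, cancel the curvature noise order by order. We determine the resulting scaling exactly, with matching upper and lower bounds.

### Joint estimation with twisted sensors

We keep the task and the resource counting of ref. [2]. Each of $M$ sensors holds $n=N/M$ atoms, forming a collective spin $\mathbf S_k$ that is rotated and read out as a whole. A run starts with all spins along $x$ and applies one twisting step,

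$$|\psi\rangle=\exp\Big(-\mathrm i\sum_{k,l}J_{kl}S_k^zS_l^z\Big)|{+x}\rangle^{\otimes N},\tag{1}$$

with $J$ real and symmetric. The sensors are then rotated individually, each $\theta_k$ is imprinted as a small rotation about $y$, and every $S_k^z$ is measured. After $\mu$ runs, a locally unbiased estimator is characterized by

$$r=\frac{\mathrm{Var}(\hat\theta_k)}{\mathrm{Var}_{\rm SQL}(\hat\theta_k)}=\mu n\,\mathrm{Var}(\hat\theta_k),\tag{2}$$

evaluated at $\boldsymbol\theta=0$. The Heisenberg limit $r\ge1/n$ holds for every state and measurement [15].

The split condensate corresponds to equal entries $J_{kl}$ and gives $r=M\xi^2/[1+(M-1)C^2\xi^2]$, where $C$ is the contrast [2]. At the best squeezing and large $n$, this is $1.04\,M^{1/3}n^{-2/3}$.

We change only the matrix $J$. The array is divided into groups of $m$ sensors, and within each group $J_{kl}=\tau g_kg_l$. This is one-axis twisting of the weighted spin $\sum_kg_kS_k^z$. The choice $m=M$ is a single global twist.

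### Two sensors with unequal couplings

Take $g_1=1$ and $g_2=2$, and write $x=2\tau(S_1^z+2S_2^z)$. Twisting turns the first spin about $z$ by the angle $x$ and the second by $2x$. Up to projection noise, $S_1^y\simeq\frac n2\sin x$ and $S_2^y\simeq\frac n2\sin2x$.

Squeezing uses the $y$ components to subtract the fluctuations of $x$. A uniformly twisted ensemble offers only $\sin x$ for this purpose, and the cubic remainder $x-\sin x$ produces the exponent $2/3$. With two sensors we can instead use

$$\tfrac43\sin x-\tfrac16\sin2x=x-\tfrac1{30}x^5+\dots\tag{3}$$

The combination

$$L=\Big(S_1^z-\frac{4}{3n\tau}S_1^y\Big)+\Big(2S_2^z+\frac1{6n\tau}S_2^y\Big)\tag{4}$$

is therefore free of cubic noise. Each bracket is a spin component of one sensor, so $L$ is obtained from local rotations and population measurements.

A second configuration exchanges the two couplings and flips one spin. Together, the two configurations determine $\theta_1$ and $\theta_2$ with equal and uncorrelated errors. With the weights corrected for contrast, they give $r\le[3.54+o(1)]\,n^{-4/5}$ (Supplementary Text, section 2.3).

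### Larger groups of sensors

For a group of $m$ sensors we choose $g_k=k$ and replace the coefficients in Eq. 3 by the central-difference weights of numerical analysis [16]. Each additional sensor removes one more power of $x$. Cycling the couplings through the group and applying the Hadamard sign patterns of ref. [4] shares the gain equally among the parameters. For every $m$ and $n$, all parameters of the array are then estimated with

$$\boxed{\,r\le48\,m^3\,n^{-2m/(2m+1)}\,}\tag{5}$$

(Supplementary Text, section 2.2). No Gaussian approximation enters this bound.

Fewer than $2m^2$ configurations are needed, independently of $M$, and every sensor keeps a contrast of at least $3/4$. Independent detection noise of variance $\sigma^2$ on each $S_k^z$ adds at most $8m\sigma^2/n$ to $r$. At fixed $m$, the exponent thus survives noise up to $\sigma^2\sim n^{1/(2m+1)}$, without single-atom resolution.

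### Optimality of the exponents

Consider any matrix $J$ that couples sensors only within groups of at most $m$, with arbitrary rank, signs and strength. Allow arbitrary local rotations before and after the imprint, and any predetermined sequence of such configurations. Suppose each row of $J$ contains at most $q$ distinct nonzero magnitudes, where $1\le q\le m$. For $n\ge2m+2$, every locally unbiased estimator that is linear in the measured populations obeys

$$\boxed{\,r\ge c_m\,n^{-2q/(2q+1)}\,}\tag{6}$$

with $c_m>0$ depending only on $m$ (Supplementary Text, section 3).

The choice $q=m$ covers every $J$, so the exponent in Eq. 5 is optimal. The case $q=1$ shows that neither the split condensate nor independently twisted sensors can pass $2/3$ with linear estimators, at any twisting time.

For these resources, entanglement between sensors therefore improves the scaling even when all local parameters are wanted. Each increase of the group size gives a strictly better exponent. This is consistent with ref. [6], which allows arbitrary local states, and with the optimality statement of ref. [2], which concerns a symmetric state.

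### Reaching Heisenberg scaling

Setting $m=\lceil\frac12\ln n\rceil$ in Eq. 5 already gives $r=O(\ln^3n/n)$. A better design gives most sensors weak couplings and only a few of them strong ones. Let $m\ge\lceil4\ln(mn)\rceil^3$, with $mn$ above an absolute constant. Linear estimators then achieve $r=O(\ln(mn)/n)$.

The remaining logarithm comes from rare runs in which $x$ leaves the range where the cancellation works. Their influence is bounded if each recorded value $L$ is replaced by $\sin\kappa L$ in the data analysis, with a suitable constant $\kappa$. This gives

$$\boxed{\,r=O(1/n)\,}\tag{7}$$

with an absolute implied constant (Supplementary Text, section 4). No state or measurement has better scaling.

| Protocol | Variance relative to the SQL |
|---|---|
| Split squeezed ensemble [2], large $n$ | $1.04\,M^{1/3}n^{-2/3}$ |
| Independently twisted sensors [1,5], large $n$ | $1.04\,n^{-2/3}$ |
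| Unequal couplings, pairs, large $n$ | $\le3.54\,n^{-4/5}$ |
| Unequal couplings, triples, large $n$ | $\le7.73\,n^{-6/7}$ |
| Unequal couplings, groups of $m$, all $n$ | $\le48\,m^3n^{-2m/(2m+1)}$ |
| Unequal couplings, large groups, sine estimator | $O(1/n)$ |
| Any protocol [15] | $\ge1/n$ |

### Outlook

A single commuting twist, local rotations and atom counting suffice for Heisenberg scaling in all parameters of a large sensor array. Compared with ref. [2], the added requirement is that the sensors be distinguishable and have adjustable couplings during the twist. Arrays of ensembles in an optical cavity [10,17] are a natural setting.

These results are theoretical. They assume fixed atom numbers and unitary twisting, and they concern small signals. The advantage also requires large $n$. The leading terms for pairs and for independent sensors cross near $n=10^4$, before corrections for finite contrast, and the constant in Eq. 7 has not been optimized. We claim no improvement at the parameters of ref. [2], where the observed squeezing is far from the curvature limit. The best couplings in the presence of loss and dephasing remain to be determined.

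---

# Supplementary Text

## 1 Joint estimation with a twisted state

Different groups are independent, so we treat one group of $m$ sensors. We assume that $m$ divides $M$ and that $\mu$ is a multiple of the number of configurations.

If only a global interaction is available, the groups can be decoupled by the standard Hadamard method [19]. One cuts the twist into equal slices and flips whole groups according to distinct columns of a Hadamard matrix. All slices commute, so the couplings between groups cancel exactly.

### 1.1 Exact moments

Ising evolution of a product state is exactly solvable (see, for example, ref. [18]). We derive the form needed here.

Label atoms by $i,j$ and sensors by $k,l$. A sensor quantity carrying an atom index refers to the sensor of that atom. In the basis $\sigma_i^z=s_i=\pm1$, the wave function $\psi(s)$ has constant modulus and phase $-\frac14\sum_{ij}J_{ij}s_is_j$. Flipping $s_i$ multiplies it by $e^{\mathrm is_i\varphi_i}$, where $\varphi_i=\sum_{j\ne i}J_{ij}s_j$. Hence

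$$\sigma_i^x\psi=e^{\mathrm is_i\varphi_i}\psi,\qquad\sigma_i^y\psi=(\sin\varphi_i-\mathrm is_i\cos\varphi_i)\psi.\tag{S1}$$

Let $\mathbb E$ denote the average over independent uniform signs. Then $\langle S_k^y\rangle=\langle S_k^z\rangle=0$ and $\langle S_k^x\rangle=nC_k/2$, with contrast

$$C_i=\mathbb E\cos\varphi_i=\prod_{j\ne i}\cos J_{ij}.\tag{S2}$$

For $L=\sum_k(a_kS_k^z+b_kS_k^y)$, Eq. S1 gives $2L\psi=(R-\mathrm iI)\psi$, so that

$$V\equiv4\,\mathrm{Var}(L)=\mathbb ER^2+\mathbb EI^2,\tag{S3}$$

$$R=\sum_i(a_is_i+b_i\sin\varphi_i),\qquad I=\sum_ib_is_i\cos\varphi_i.$$

We also use that $\psi$ is invariant under $\prod_i\sigma_i^x$, which reverses every $S_k^y$ and $S_k^z$.

### 1.2 From one combination to all parameters

Let $\rho_k=(a_k^2+b_k^2)^{1/2}$ and choose signs $\epsilon_k$. Rotate sensor $k$ about $x$ so that $(a_kS_k^z+b_kS_k^y)/\rho_k$ becomes $\epsilon_kS_k^z$. Imprint the parameters with $e^{\mathrm i\theta_kS_k^y}$ and record $\sum_k\epsilon_k\rho_kS_k^z$.

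At $\boldsymbol\theta=0$ this record is a measurement of $L$ on $\psi$. Let $T$ be an odd function of the record, so that $\langle T\rangle=0$ at $\boldsymbol\theta=0$. Let $u_k=\partial\langle T\rangle/\partial\theta_k$ there, with all signs positive. Changing $\epsilon_k$ is equivalent to reversing $\theta_k$, so the slopes for general signs are $\epsilon_ku_k$.

Take $m$ columns of a Hadamard matrix $H$ whose order $h<2m$ is a power of two. In configuration $(\lambda,p)$, sensor $k$ takes the sign $H_{\lambda k}$ and the couplings and weights of sensor $k+p$ (mod $m$). Its slope is $H_{\lambda k}u_{k+p}$. Orthogonality of the columns gives

$$\frac1{hm}\sum_{\lambda,p}H_{\lambda k}u_{k+p}\,H_{\lambda l}u_{l+p}=\frac{|\mathbf u|^2}{m}\,\delta_{kl}.\tag{S4}$$

For $m=2$, the two slope vectors $(u_1,u_2)$ and $(u_2,-u_1)$ already have this property.

Use all configurations equally often and define

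$$\hat\theta_k=\frac{m}{\mu|\mathbf u|^2}\sum_{\rm runs}u_k^{\rm run}\,T^{\rm run},$$

where $u_k^{\rm run}$ is the slope in that run. The variance of $T$ is the same in all configurations. By Eq. S4, the estimators are locally unbiased and uncorrelated, with

$$r=\frac{mn\,\mathrm{Var}(T)}{|\mathbf u|^2}.\tag{S5}$$

For the linear choice $T=L$ we have $u_k=n\rho_kC_k/2$. Including detection noise,

$$r=\frac{m\,\big(V+4\sigma^2\sum_k\rho_k^2\big)}{n\sum_k\rho_k^2C_k^2}.\tag{S6}$$

If all $C_k\ge3/4$, the noise term is at most $8m\sigma^2/n$. From here on $\sigma=0$.

## 2 Cancellation of the curvature noise

### 2.1 A bound for arbitrary couplings and weights

Let $J_{kl}=\tau g_kg_l$, $a_k=g_k$ and $b_k=-\beta_k/(n\tau)$. Define

$$x=\tau\sum_ig_is_i,\qquad Q=n\sum_kg_k^2,\qquad\omega^2=\mathbb Ex^2=\tau^2Q,$$

$$f(x)=\sum_k\beta_k\sin g_kx,\qquad\Delta^2=\mathbb E[x-f(x)]^2,\qquad B=\sum_k|\beta_k|g_k^2.$$

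The twisting strength $\tau$ will be specified through $\omega$. The Khintchine and Hoeffding inequalities for sums of independent signs state that

$$\mathbb Ex^{2p}\le(2p-1)!!\,\omega^{2p},\qquad\Pr(|x|>t)\le2e^{-t^2/2\omega^2}.\tag{S7}$$

Since $\varphi_i=g_ix-\tau g_i^2s_i$, we have $|\sin\varphi_i-\sin g_ix|\le\tau g_i^2$. For every $s$, therefore,

$$\Big|R-\frac{x-f(x)}\tau\Big|\le B.\tag{S8}$$

To bound $\mathbb EI^2$, take $i\ne j$ and write $\varphi_i=\varphi_i'+J_{ij}s_j$ and $\varphi_j=\varphi_j'+J_{ij}s_i$. The primed phases depend on neither $s_i$ nor $s_j$. Averaging over these two signs gives

$$\mathbb E[s_is_j\cos\varphi_i\cos\varphi_j]=\sin^2\!J_{ij}\;\mathbb E[\sin\varphi_i'\sin\varphi_j'],$$

whose modulus is at most $\tau^2g_i^2g_j^2$. Adding the diagonal terms,

$$\mathbb EI^2\le\frac{\sum_k\beta_k^2}{n\tau^2}+B^2.\tag{S9}$$

We insert Eqs. S8 and S9 into Eq. S6 and use $\rho_k^2\ge g_k^2$. With $\eta=\sum_kg_k^2C_k^2/\sum_kg_k^2$,

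$$r\le\frac m\eta\left[\frac{\sum_k\beta_k^2}{n\omega^2}+\Big(\frac\Delta\omega+\frac B{\sqrt Q}\Big)^2+\frac{B^2}Q\right].\tag{S10}$$

The contrasts satisfy

$$C_i\ge1-\tfrac12\mathbb E\varphi_i^2\ge1-\tfrac12g_i^2\omega^2.\tag{S11}$$

### 2.2 Proof of Eq. 5

Choose

$$g_k=k,\qquad\beta_k=\frac{2(-1)^{k+1}}{k}\,\frac{\binom{2m}{m-k}}{\binom{2m}{m}},\qquad\omega^2=\frac{n^{-1/(2m+1)}}{2m^2}.\tag{S12}$$

The binomial expansion of $\sin^{2m}(x/2)$ shows that

$$1-f'(x)=\frac{[2\sin(x/2)]^{2m}}{\binom{2m}m},\qquad\text{hence}\qquad|x-f(x)|\le\frac{|x|^{2m+1}}{(2m+1)\binom{2m}m}\tag{S13}$$

for all real $x$. Write $\nu=n^{-2m/(2m+1)}$. The bracket in Eq. S10 is at most

$$\frac{\sum_k\beta_k^2}{n\omega^2}+\frac{2\Delta^2}{\omega^2}+\frac{3B^2}{Q},$$

and we bound the three terms in turn.

First, $|\beta_k|\le2/k$ gives $\sum_k\beta_k^2\le2\pi^2/3$. The first term is thus at most $14m^2\nu$.

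Second, the arithmetic–geometric mean inequality gives $(4m+1)!!\le(2m+1)^{2m+1}$. With Eqs. S7 and S13 and $\binom{2m}m\ge2$,

$$\frac{2\Delta^2}{\omega^2}\le\frac{(2m+1)^{2m-1}}{2\,(2m^2)^{2m}}\,\nu\le\nu.$$

Here the prefactor equals $3/8$ for $m=1$, and $2m+1\le2m^2$ for $m\ge2$.

Third, $B\le m(m+1)$ and $Q=nm(m+1)(2m+1)/6$. Thus $3B^2/Q\le12m/n\le12m\nu$.

The bracket is therefore at most $27m^2\nu$. Equation S11 gives $C_k\ge3/4$, so $\eta\ge9/16$ and $r\le48m^3\nu$, as claimed.

### 2.3 Asymptotic constants

Fix $m$ and let $n\to\infty$ with $\omega^2\propto n^{-1/(2m+1)}$. Multiply the weights $\beta_k$ of Eq. S12 by $e^{k^2\omega^2/2}$, and put $z=x/\omega$. The generating function of the Hermite polynomials gives

$$e^{t^2/2}\sin tz=\sum_{j\ge0}\frac{(-1)^jt^{2j+1}}{(2j+1)!}\mathrm{He}_{2j+1}(z).$$

For $|t|\le1$, truncating after $j=m$ leaves a Taylor remainder $O(t^{2m+2}(1+|z|)^{2m+2})$.

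By Eq. S13, the original weights satisfy $\sum_k\beta_kk^{2j+1}=\delta_{j0}$ for $j<m$, and $|\sum_k\beta_kk^{2m+1}|=(m!)^2$. Setting $t=k\omega$ and summing over $k$ yields, for the corrected weights,

$$x-f(x)=\pm\frac{(m!)^2\omega^{2m+1}}{(2m+1)!}\mathrm{He}_{2m+1}(z)+O\big(\omega^{2m+2}(1+|z|)^{2m+2}\big).$$

By the central limit theorem and Eq. S7, all moments of $z$ converge to standard Gaussian moments. Hence $\mathbb E\,\mathrm{He}_{2m+1}^2\to(2m+1)!$. Also $\eta\to1$, and $B^2/Q=O(1/n)$ is negligible. Equation S10 becomes

$$r\le[1+o(1)]\,m\Big(\frac A{n\omega^2}+D\omega^{4m}\Big),\qquad A=\sum_k\beta_k^2,\quad D=\frac{(m!)^4}{(2m+1)!}.$$

Choosing $\omega^{4m+2}=A/(2mDn)$ gives

$$r\le[1+o(1)]\,\big(m+\tfrac12\big)(2mD)^{1/(2m+1)}(A/n)^{2m/(2m+1)}.\tag{S14}$$

For $m=1$ this reproduces the value $\frac12 3^{2/3}n^{-2/3}$ of ref. [1]. The weights $(\frac43,-\frac16)$ for $m=2$ and $(\frac32,-\frac3{10},\frac1{30})$ for $m=3$ give the constants quoted in the main text.

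## 3 Optimality: proof of Eq. 6

In this section, $\lesssim$ denotes an inequality up to a factor depending only on $m$. Fix the sensor $k$ whose parameter is estimated.

### 3.1 A lower bound on the noise

We first show that, for all real weights $a_l,b_l$,

$$C_k^2(a_k^2+b_k^2)\lesssim V\,n^{-1/(2q+1)}.\tag{S15}$$

Both sides are continuous under a rescaling of $J$, so we may assume that no $\cos J_{ij}$ vanishes. Define

$$\gamma_l=b_lC_l,\qquad z_l=\sqrt n\,\tan J_{kl},\qquad W_d=\sum_l\gamma_lz_l^d.$$

Because $\varphi_j$ does not depend on $s_j$, we have $\mathbb E[s_iI]=b_iC_i$. Bessel's inequality then gives

$$n\sum_l\gamma_l^2\le\mathbb EI^2\le V.\tag{S16}$$

This already bounds $C_k^2b_k^2$ as required.

To bound $a_k$, we expand $R$ in the orthonormal functions $\prod_{j\in\mathcal A}s_j$, using

$$\sin\varphi_i=C_i\,\mathrm{Im}\prod_{j\ne i}(1+\mathrm is_j\tan J_{ij}).$$

Let $\mathcal A$ be a set of $d$ atoms of sensor $k$, with $d$ odd. Only atoms $i\notin\mathcal A$ contribute through $\sin\varphi_i$, so the coefficient of $\mathcal A$ in $R$ is

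$$a_k\delta_{d1}+(-1)^{(d-1)/2}\,n^{-d/2}\big(nW_d-d\,\gamma_kz_k^d\big).\tag{S17}$$

There are $\binom nd\ge(n/d)^d$ such sets. By Bessel's inequality, the modulus of expression S17 is at most $(d/n)^{d/2}\sqrt V$.

The term containing $z_k^d$ is controlled by the contrast. For $d\le n-1$, Eq. S2 implies

$$C_k^{-2}\ge\Big(1+\frac{z_k^2}n\Big)^{n-1}\ge\binom{n-1}d\frac{z_k^{2d}}{n^d}\ge\frac{z_k^{2d}}{(2d)^d}.$$

Thus $|C_kz_k^d|\lesssim1$ for $d\le2q+1$. We multiply expression S17 by $C_k$ and use $|C_k|\le1$ and $|\gamma_k|\le\sqrt V$. The cases $d\ge3$ and $d=1$ give, respectively,

$$|C_kW_d|\lesssim\frac{\sqrt V}n\qquad(d=3,5,\dots,2q+1),\tag{S18}$$

$$|C_ka_k|\lesssim\sqrt n\,|C_kW_1|+\sqrt{V/n}.\tag{S19}$$

It remains to bound $W_1$ in terms of the higher $W_d$. Let $\delta=n^{-1/(4q+2)}$ and

$$P(z)=z\prod_v\Big(1-\frac{z^2}{v^2}\Big),$$

where $v$ runs over the distinct values of $|z_l|$ that exceed $\delta$. There are at most $q$ of them.

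We have $P(z_l)=0$ if $|z_l|>\delta$, and $|P(z_l)|\le\delta$ otherwise. The polynomial $P(z)-z$ contains only the powers $3,5,\dots,2q+1$, and the moduli of its coefficients sum to at most $(1+\delta^{-2})^q\le2^q\delta^{-2q}$. Expanding $\sum_l\gamma_lP(z_l)$ and using Eqs. S16 and S18,

$$|C_kW_1|\le\delta\sum_l|\gamma_l|+2^q\delta^{-2q}\max_{d=3,5,\dots,2q+1}|C_kW_d|\lesssim\sqrt{\frac Vn}\Big(\delta+\frac{\delta^{-2q}}{\sqrt n}\Big)=2\delta\sqrt{\frac Vn}.$$

Since $n^{-1/2}\le\delta$, Eq. S19 gives $|C_ka_k|\lesssim\delta\sqrt V$. This proves Eq. S15.

### 3.2 Consequence for linear estimators

Up to a constant, a linear estimator is a sum of $\mu$ independent contributions, one per run. Referred back to the twisted state at $\boldsymbol\theta=0$, each contribution is an operator

$$L'=\sum_l(a_lS_l^z+b_lS_l^y+e_lS_l^x).$$

The $x$ components are uncorrelated with the other components, by the symmetry under $\prod_i\sigma_i^x$. Other groups are independent of the group of sensor $k$. Dropping both kinds of terms can only lower the variance, so $V\le4\,\mathrm{Var}(L')$.

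In this frame, $\theta_k$ rotates $\mathbf S_k$ about some axis. The mean spin lies along $x$, so to first order it moves in the $yz$ plane at a rate of at most $n|C_k|/2$. The slope $u$ of the run therefore satisfies

$$u^2\le\tfrac14n^2C_k^2(a_k^2+b_k^2)\lesssim n^{2-1/(2q+1)}\,\mathrm{Var}(L').$$

Local unbiasedness requires the $\mu$ slopes to sum to one. By the Cauchy–Schwarz inequality,

$$1\le\mu\sum_{\rm runs}u^2\lesssim\mu\,n^{2-1/(2q+1)}\,\mathrm{Var}(\hat\theta_k)=r\,n^{2q/(2q+1)},$$

which is Eq. 6.

## 4 Heisenberg scaling

Let $K=\lceil4\ln(mn)\rceil$ and $m\ge K^3$, with $mn$ sufficiently large. All implied constants in this section are absolute.

### 4.1 Couplings and weights

Fix a smooth, odd, $2\pi$-periodic function $f_0$ with $f_0(x)=x$ for $|x|\le\pi/2$. Let $y$ be a random variable on $[-\pi,\pi]$ with density proportional to the de la Vallée Poussin kernel $\cos^{2K}(y/2)$. This density is an even trigonometric polynomial of degree $K$, so

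$$f(x)\equiv\mathbb E_yf_0(x+y)=\sum_{\ell=1}^K\hat f_\ell\sin\ell x,\qquad\sum_\ell\ell^2|\hat f_\ell|=O(1).$$

The last bound holds because averaging does not increase the moduli of the Fourier coefficients of $f_0$.

The mean of $\cos^{2K}(y/2)$ over the circle is $4^{-K}\binom{2K}K\ge1/(2K+1)$. Since $\cos^2(\pi/8)<e^{-0.15}$,

$$\Pr(|y|>\pi/4)\le(2K+1)(mn)^{-0.6}=O\big((mn)^{-1/2}\big).$$

Now $x-f(x)=\mathbb E_y[(x+y)-f_0(x+y)]$. For $|x|\le\pi/4$, the bracket is bounded and vanishes unless $|y|>\pi/4$. Hence

$$\sup_{|x|\le\pi/4}|x-f(x)|=O\big((mn)^{-1/2}\big).\tag{S20}$$

For $\ell=2,\dots,K$, give the coupling $g=\ell$ to $m_\ell=\lceil m/\ell^4\rceil$ sensors. Give $g=1$ to the remaining $m_1\ge m-0.083m-K\ge m/2$ sensors. A sensor with coupling $\ell$ receives the weight $\beta=\hat f_\ell/m_\ell$, so that $\sum_k\beta_k\sin g_kx=f(x)$.

Because $m_\ell\ge m/(2\ell^4)$ and $\sum_\ell\ell^2m_\ell\le\pi^2m/6+K^3$, we have

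$$\sum_k\beta_k^2=O(1/m),\qquad B=O(1),\qquad mn\le Q\le3mn.\tag{S21}$$

For $\omega\le1/2$, the sensors with $g=1$ have $C_k\ge7/8$, and so $\eta\ge1/8$.

### 4.2 Linear estimator

Take $\omega^2=1/(2K)$. Equation S7 gives

$$\Pr(|x|>\pi/4)\le2e^{-\pi^2K/16}\le2(mn)^{-2}.$$

The fourth moment of $x-f(x)$ is $O(1)$, because $f$ is bounded. By the Cauchy–Schwarz inequality, the region $|x|>\pi/4$ contributes $O(1/mn)$ to $\Delta^2$. By Eq. S20, so does the region $|x|\le\pi/4$. Equations S10 and S21 then give $r=O(K/n)=O(\ln(mn)/n)$.

### 4.3 Sine estimator: proof of Eq. 7

Now let $\omega\le1/2$ be a constant to be fixed below. Set $\kappa=\omega^2$ and $T=\sin\kappa L$.

We first show that $\psi$ is nearly invariant under $U=e^{\mathrm i\kappa L}$. Let $w(x)$ equal 1 for $|x|\le\pi/8$, vanish for $|x|\ge\pi/4$, and be linear in between. Put $\psi_1=w(x)\psi$. Chebyshev's inequality gives $\|\psi-\psi_1\|\le8\omega/\pi$. By Eq. S1,

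$$2L\psi_1=\Big\{w(x)(R-\mathrm iI)+\sum_ib_i(\sin\varphi_i-\mathrm is_i\cos\varphi_i)\big[w(x-2\tau g_is_i)-w(x)\big]\Big\}\psi.$$

The function $w$ has Lipschitz constant $8/\pi$, so the sum has modulus at most $(16/\pi)\sum_k|\beta_k|g_k\le16B/\pi$.

Since $1/\tau=\sqrt Q/\omega$, Eqs. S8, S20 and S21 give $|wR|=O(1/\omega)$. Likewise, Eqs. S9 and S21 give $\mathbb EI^2=O(1/\omega^2)$. Therefore $\|L\psi_1\|=O(1/\omega)$, and

$$\|(U^\dagger-1)\psi\|\le\kappa\|L\psi_1\|+2\|\psi-\psi_1\|=O(\omega).\tag{S22}$$

Fix $\omega$ to be an absolute constant small enough that this norm is at most $1/4$.

We next bound the slopes. After the local rotations with all signs positive, $L=\sum_k\rho_kS_k^z$. With $\alpha=\kappa\rho_k$, we have $U^\dagger S_k^yU=S_k^y\cos\alpha-S_k^x\sin\alpha$. Hence

$$u_k=\mathrm{Im}\big(\mathrm i\langle[U,S_k^y]\rangle\big)=\mathrm{Re}\langle UG_k\rangle,\qquad G_k=S_k^x\sin\alpha+S_k^y(1-\cos\alpha).$$

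Here $\|G_k\|\le n\alpha/2$ and $\langle G_k\rangle=\frac n2C_k\sin\alpha$. Equation S22 therefore implies

$$u_k\ge\frac n2\Big(C_k\sin\alpha-\frac\alpha4\Big).\tag{S23}$$

Consider the sensors with $g_k=1$. They have $C_k\ge7/8$ and $|b_k|=O\big(1/(\omega\sqrt{mn})\big)$. For large $mn$ it follows that $1\le\rho_k\le2$, and so $\kappa\le\alpha\le1/2$. Then $C_k\sin\alpha\ge3\alpha/4$, and Eq. S23 gives $u_k\ge n\kappa/4$.

There are at least $m/2$ such sensors, so $|\mathbf u|^2\ge mn^2\kappa^2/32$. Finally $\mathrm{Var}(T)\le1$, and Eq. S5 yields

$$r\le\frac{32}{\kappa^2\,n}$$

for every parameter of the array. This is Eq. 7.
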